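\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[MLS for mapping class groups and products]{Failure of marked length spectrum rigidity for mapping class groups and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Wang proved coarse marked length spectrum rigidity for relatively hyperbolic groups, and asked whether it holds for products of hyperbolic groups, mapping class groups, or hierarchically hyperbolic groups. We show that the answer is no in all three cases. A product of torsion-free hyperbolic groups is rigid only if it is hyperbolic or abelian, and rigidity fails for the mapping class groups of all but finitely many surfaces. We also show that the marked length spectrum always determines the metric up to a sublinear error on an acylindrically hyperbolic group, and up to a logarithmic error on a mapping class group.
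\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold of negative curvature, every nontrivial free homotopy class of loops contains exactly one closed geodesic. The lengths of these geodesics, indexed by conjugacy classes in the fundamental group, form the \emph{marked length spectrum}. Burns and Katok \cite{BK85} conjectured that it determines the metric, and Otal \cite{Otal} and Croke \cite{Croke} proved this for surfaces. This paper is about the coarse form of the problem, in which the manifold is replaced by a finitely generated group $G$.

\begin{definition}
A metric $d$ is \emph{roughly geodesic} if, for some $\delta$, any two points are joined by a $(1,\delta)$-quasigeodesic. Let $\D(G)$ be the set of roughly geodesic left invariant metrics on $G$ that are quasi-isometric to a word metric via the identity. The \emph{marked length spectrum} of $d\in\D(G)$ is the function
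\[\ell_d(g)=\lim_{n\to\infty}\frac{d(1,g^n)}{n}.\]
We call $G$ \emph{rigid} if $|d_1-d_2|$ is bounded whenever $d_1,d_2\in\D(G)$ and $\ell_{d_1}=\ell_{d_2}$.
\end{definition}

The problem of deciding which groups are rigid goes back to Burago and Margulis \cite{Ober}. Nguyen and Wang \cite[Theorem 1.5]{NW} proved that relatively hyperbolic groups are rigid. They expected the result to extend to other groups with hyperbolic features, and posed the following question.

\begin{question}[{\cite[Question 1.6]{NW}}]\label{ques:NW}
Are products of hyperbolic groups rigid? Are mapping class groups, or hierarchically hyperbolic groups in general?
\end{question}

Our main result answers all three parts in the negative.

\begin{theorem}\label{thm:main}
Let $G$ be one of the following groups:
\begin{enumerate}
\item the mapping class group $\Mod(\Sigma)$ of an orientable surface of finite type with genus at least $3$ or with at least $7$ punctures;
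\item a product $\Gamma_1\times\Gamma_2$ of finitely generated acylindrically hyperbolic groups;
\item a product $\Gamma\times\Z$, where $\Gamma$ is finitely generated and acylindrically hyperbolic.
\end{enumerate}
Then there are $d_1\le d_2$ in $\D(G)$ such that $d_2(1,g)/d_1(1,g)\to1$ as $g\to\infty$, while $d_2-d_1$ is unbounded. In particular $\ell_{d_1}=\ell_{d_2}$, and $G$ is not rigid.
\end{theorem}

Mapping class groups, $F_2\times F_2$ and $F_2\times\Z$ are hierarchically hyperbolic \cite{BHS}. Part (1) also shows that the theorem of Nguyen and Wang does not extend to acylindrically hyperbolic groups. The next result is the form of rigidity that does extend.

\begin{theorem}\label{thm:weak}
Let $G$ be finitely generated and acylindrically hyperbolic, and let $d_1,d_2\in\D(G)$ satisfy $\ell_{d_1}=\ell_{d_2}$. Then $|d_1-d_2|=o(d_1)$. If $G$ is a mapping class group, then $|d_1-d_2|\le C\log(2+d_1)$ for some constant $C$.
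\end{theorem}

For products we obtain a classification.

\begin{corollary}\label{cor:products}
A finite direct product of nontrivial torsion-free hyperbolic groups is rigid if and only if it has only one factor or all its factors are cyclic.
\end{corollary}

Equal marked length spectra were previously known to force bounded distance in the following cases:
\begin{enumerate}
\item free abelian groups, by Burago \cite{Burago} (see also \cite{Fujiwara}), and the integer Heisenberg group, by Krat \cite{Krat};
\item hyperbolic groups, by Furman \cite{Furman};
\item word metrics on reductive Lie groups, by Abels and Margulis \cite{AM};
\item toral relatively hyperbolic groups, by Fujiwara \cite{Fujiwara}, and then all relatively hyperbolic groups \cite{NW};
\item pairs of actions on geodesic spaces, each with two independent contracting elements, by Wan, Xu and Yang \cite{WXY}.
\end{enumerate}
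The last result is the strongest we know of. Its hypothesis concerns the two metrics, so it does not decide Question \ref{ques:NW}. Theorem \ref{thm:main}(1) shows that contraction cannot be weakened there to the Morse property, and Theorem \ref{thm:weak} needs no contraction hypothesis on the metrics. In the negative direction, Breuillard \cite[Section 8.3]{Breuillard} showed that the product of the Heisenberg group with $\Z$ is not rigid. We know of no earlier counterexample among the groups of Question \ref{ques:NW}.

\subsection*{Strategy of the proof}
We build metrics by adding fast paths, called highways, to a Cayley graph, and charging a toll for each use of a highway. The metric $d_1$ has one more highway than $d_2$. The extra highway must save many tolls between certain pairs of points, yet be of almost no use in the middle of a long geodesic.

For parts (1) and (2) we construct blocks $c\in G$ with a \emph{dead end property}: a geodesic that crosses $c$ cannot continue for long. Besides its direct route, $c$ has two slightly longer routes that exclude each other. Each can end with a cascade of commuting elements, of geometrically decreasing size, inside which a continuation $y$ is carried out at a discount. Every $y$ is discounted by at least one of the two cascades. The extra highway runs through a sequence of blocks of rapidly decreasing size. The lower bounds come from quasimorphisms. The cascades are inspired by the geodesics of Rafi and Verberne \cite{RV}, which avoid a pseudo-Anosov axis by using commuting twists of geometrically decreasing size.

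For part (3), the metric $d_2$ moves quickly in the central direction only while tracing a tree-like loop in $\Gamma$. A counting argument shows that most central elements cannot be reached with few tolls. The extra highway is the centre itself.

Theorem \ref{thm:weak} uses the extension technique of \cite{Yang,WXY}, with an inserted word whose length grows with the element. Contraction is replaced by the weaker divergence properties found in \cite{Behrstock,DR,Sisto}. Related estimates are used for generic elements by Choi \cite{Choi} and by Ding and Yang \cite{DY}.

\medskip
Our metrics are not given as word metrics. Moreover, in our examples on mapping class groups we only show that $d_2-d_1$ grows like an iterated logarithm along a sequence. So the following remains open.

\begin{question}
Can two word metrics on a mapping class group have the same marked length spectrum and unbounded difference? Is the logarithm in Theorem \ref{thm:weak} optimal? What happens for the finitely many remaining surfaces?
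\end{question}

\section{On acylindrically hyperbolic groups and mapping class groups}\label{sec:recap}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic graph \cite{Osin}. Examples are non-elementary hyperbolic groups, and mapping class groups acting on curve graphs \cite{MM1,Bowditch}. By the \emph{axis} of a loxodromic element $a$ we mean an orbit $\langle a\rangle o$. A homogeneous quasimorphism is conjugation invariant, and is a homomorphism on each abelian subgroup. We use three known results.

\begin{proposition}[{\cite[Propositions 2 and 6]{BF}}]\label{prop:BF}
Let $H$ act acylindrically and non-elementarily on a hyperbolic graph. For each $r$ there are loxodromic elements $a_1,\dots,a_r$ such that $\langle a_i\rangle$ has finite index in the centralizer of $a_i$, and the nearest point projection of $p\langle a_j\rangle o$ to $\langle a_i\rangle o$ has uniformly bounded diameter, unless $i=j$ and $p$ centralizes $a_i$.
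\end{proposition}

These are suitable powers of elements no nonzero power of which is conjugate to its own inverse or to a power of another one.

\begin{proposition}[{\cite[Corollary 3.2]{BBF2}, applied to a large power of $a$}]\label{prop:BBF}
Let $H$ act on a hyperbolic graph and let $a$ be loxodromic. Suppose that the translates of the axis of $a$, by elements that do not fix both of its endpoints, have uniformly bounded projections to that axis. Suppose that each of $b_1,\dots,b_r\in H$ either has bounded orbits, or is loxodromic and all translates of its axis have uniformly bounded projections to the axis of $a$. Then some homogeneous quasimorphism on $H$ equals $1$ on $a$ and $0$ on every $b_i$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 2.24]{DGO}, \cite[Theorem 1.4]{HO}}]\label{prop:HO}
An acylindrically hyperbolic group $\Gamma$ contains a free group $F$ of rank $3$ with the following property. For every real normed space $V$, each map $f:F\to V$ with $f(g^{-1})=-f(g)$ and $\sup\|f(gh)-f(g)-f(h)\|<\infty$ extends to a map $\Gamma\to V$ with the same two properties.
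\end{proposition}

Indeed, $\Gamma$ has a hyperbolically embedded subgroup $F\times K$ with $K$ finite, and such maps extend from hyperbolically embedded subgroups.

Let $\Sigma$ be a surface of finite type and fix a marking $\mu$. For an essential subsurface $W$, let $\cC(W)$ be its curve graph, $\pi_W$ the subsurface projection, and $d_W$ the distance between projections. We use the following facts from \cite{MM2}.
\begin{enumerate}
\item[(M1)] If every vertex of a geodesic in a curve graph meets the proper subsurface $W$, then the projection of the geodesic to $\cC(W)$ has uniformly bounded diameter.
\item[(M2)] For each large $K$, the word length of $g\in\Mod(\Sigma)$ agrees, up to multiplicative and additive constants, with the sum of those $d_W(\mu,g\mu)$ that exceed $K$.
\item[(M3)] If $b$ is a Dehn twist or is pseudo-Anosov on its support, then $d_W(\mu,b^k\mu)$ is bounded over all $k\in\Z$ and all $W$ other than $\supp b$ and the annuli around its boundary.
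\end{enumerate}
Fact (M3) is clear if $W$ is disjoint from $\supp b$. If $W$ meets $\partial\supp b$, it holds because $b$ fixes this boundary. If $W\subsetneq\supp b$, it follows from (M1).

The structure needed for parts (1) and (2) of Theorem \ref{thm:main} is the following.

\begin{definition}\label{def:frame}
A \emph{frame} in $G$ is a set $\cL$ of fourteen \emph{letters} $x_i,z_i$, where $i\in\{1,2,3,4,5,A,B\}$, together with an element $\theta$, possibly trivial. Every $x_i$ commutes with every $z_j$, and $\theta$ commutes with all letters. The letters with index in $\{1,\dots,5\}$ are called \emph{numbered}. We require:
\begin{enumerate}
\item[(F1)] $G$ has a finite symmetric generating set $S$, each element of which commutes with both $x_A$ and $x_B$, or with both $z_A$ and $z_B$.
\item[(F2)] For each $a\in\cL$ there is a homogeneous quasimorphism $\varphi_a$ on $G$ that equals $1$ on $a$, and $0$ on $\theta$ and on all other letters.
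\item[(F3)] For each numbered letter $a$ there are a subgroup $C_a$ and a function $X_a:G\to\R$, Lipschitz for the word metric. The subgroup contains $a$, and contains all $z_j$ if $a$ is some $x_i$, and all $x_i$ if $a$ is some $z_j$. Uniformly in $p\in G$, $k\in\Z$ and $b\in\cL\cup\{\theta\}$,
\[X_a(pb^k)-X_a(p)=\begin{cases}k+O(1)&\text{if $b=a$ and $p\in C_a$,}\\ O(1)&\text{otherwise.}\end{cases}\]
\item[(F4)] If $x=x_i$ and $z=z_j$ are numbered, then $\langle x,z,\theta\rangle$ is a finite index subgroup of $C_x\cap C_z$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:frames}
The groups in parts (1) and (2) of Theorem \ref{thm:main} have frames.
\end{proposition}

\begin{proof}
In both cases $C_a$ will be the centralizer of $a$ in $G$.

\textbf{Case 1}: $G=\Gamma_1\times\Gamma_2$. Choose the $x_i\in\Gamma_1$ and the $z_i\in\Gamma_2$ by Proposition \ref{prop:BF}. Let $\theta=1$, and let $S$ be a union of generating sets of the two factors. Then (F1) and (F4) are clear, and (F2) follows from Proposition \ref{prop:BBF} applied to each factor. Let $G$ act on the graph of the factor containing $a$, and let $X_a(p)$ be an integer $k$ such that $a^ko$ is a point of the axis nearest to $po$. Then (F3) follows from Proposition \ref{prop:BF}.

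\textbf{Case 2}: $G=\Mod(\Sigma)$. By the Birman exact sequence, $G$ is generated by the Lickorish twists, the half twists of consecutive punctures in a disc, and the pushes of one chosen puncture around the standard loops of the handles \cite{FM}. If the genus is at least $3$, let $Y,Y'$ be the one-holed tori forming the first and third handles. A Lickorish curve meets at most two handles, which are consecutive, and a standard loop meets only one. Otherwise let $Y,Y'$ be discs around the punctures $1,2,3$ and $5,6,7$, and push the puncture $4$. In both cases each generator is supported off $Y$ or off $Y'$. Let $Z$ be the complement of $Y$, and $\theta$ the twist about $\partial Y$. Note that $Y'\subset Z$, that $Y'=tY$ for some $t\in G$, and that $Z$ is not homeomorphic to $Y$.

For $V=Y$ or $Z$, let $H_V$ be the image of the stabilizer of $V$ in the mapping class group of $V$ with its boundary collapsed to a puncture. It acts acylindrically and non-elementarily on $\cC(V)$, and each of its elements lifts to a class supported on $V$. Choose nine elements of $H_Y$ and five of $H_Z$ by Proposition \ref{prop:BF}, and lift them. Seven of the nine are the $x_i$. The $t$-conjugates of the other two are $z_A$ and $z_B$, which are supported on $Y'$. The five are $z_1,\dots,z_5$. The commutation relations and (F1) hold.

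Suppose $p$ preserves $V=\supp a$ and its image centralizes that of $a$. Then $pap^{-1}$ is the product of $a$ with the $j$-th power of the twist about $\partial V$, for some $j$. A nonzero power of $p$ is a power of $a$ times a class supported off $V$, so it commutes with $a$. Hence $j=0$ and $p\in C_a$. Proposition \ref{prop:BF} therefore gives:
\begin{itemize}
\item[$(*)$] if $a,b\in\cL$ and $p\cdot\supp b=\supp a$, then the $p$-translate of the axis of $b$ has uniformly bounded projection to the axis of $a$ in $\cC(\supp a)$, unless $b=a$ and $p\in C_a$.
\end{itemize}
The kernel of the map from the stabilizer of $Y$ to $H_Y\times H_Z$ is $\langle\theta\rangle$. This gives (F4).

Let $V=\supp a$, and let $X_a(p)$ be an integer $k$ such that $a^ko$ is a point of the axis nearest to $\pi_V(p\mu)$. This function is Lipschitz. If $p\in C_a$, then $\pi_V(pa^k\mu)=a^k\pi_V(p\mu)$, which gives the first line of (F3). For the second, write $\pi_V(pb^k\mu)=p\,\pi_{p^{-1}V}(b^k\mu)$. Use (M3) if $p^{-1}V\ne\supp b$, and $(*)$ otherwise.

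It remains to prove (F2), for which we follow \cite{BBF2}. By \cite[Propositions 2.5 and 2.7]{BBF2} and \cite[Section 4]{BBF1}, there is a normal subgroup $\cS<G$ of finite index $N$ with the following property. For every large $K$, the group $\cS$ acts on a hyperbolic graph containing the graphs $\cC(W)$, $W\in\cS V$, as disjoint convex subgraphs with uniformly bounded projections to one another. Moreover, two of their vertices are at distance at most $6K$ if their projections to each $W\in\cS V$ are within $K/2$.

Let $\mathcal T$ be a set of coset representatives of $\cS$. Consider the finitely many elements $b'=tb^Nt^{-1}\in\cS$, where $t\in\mathcal T$ and $b\in\cL\cup\{\theta\}$. If $\supp b'\notin\cS V$, then $b'$ has bounded orbits by (M3), once $K$ is large. Otherwise $b'$ is loxodromic. By $(*)$, the $\cS$-translates of its axis have uniformly bounded projections to the axis of $a$, unless $b=a$ and $t\in\cS C_a$. In that exceptional case $b'$ is conjugate to $a^N$ in $\cS$. Also by $(*)$, the element $a^N$ satisfies the hypothesis of Proposition \ref{prop:BBF}. We obtain a homogeneous quasimorphism $f$ on $\cS$ that equals $1$ on the exceptional $b'$ and $0$ on the others. Its transfer $g\mapsto\sum_{t\in\mathcal T}f(tg^Nt^{-1})$ is a homogeneous quasimorphism on $G$. It is positive on $a$, and zero on $\theta$ and on the other letters. Rescaling gives $\varphi_a$.
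\end{proof}

\section{Metrics with highways}\label{sec:highways}

Let $S$ be a finite symmetric generating set of $G$, with word length $|\cdot|$. A \emph{highway} is a sequence $\gamma(i)$ in $G$, indexed by an interval of integers, together with a real sequence $\tau(i)$, its \emph{clock}, and a number $\omega$, its \emph{toll}. It has \emph{rate} $r$ if $\tau(i)=ri$. The \emph{line} of $g$ is the sequence $(g^i)_{i\in\Z}$. A \emph{network with constant} $M\ge2$ is a family of highways, each satisfying
\[|\gamma(i)^{-1}\gamma(i+1)|\le M,\qquad 1\le\tau(i+1)-\tau(i)\le M,\qquad 1\le\omega\le M.\]
A network allows two kinds of \emph{moves}, for any $p\in G$:
\begin{enumerate}
\item an \emph{edge} from $p$ to $ps$, where $s\in S$, at cost $2$;
\item a \emph{ride} from $p\gamma(i)$ to $p\gamma(j)$, where $i\ne j$, at cost $\omega+|\tau(j)-\tau(i)|$.
\end{enumerate}
A \emph{route} is a finite sequence of consecutive moves. Let $d(p,q)$ be the infimum of the costs of routes from $p$ to $q$. The \emph{stops} $v_0,\dots,v_N$ of a route are the points it visits, including the intermediate points of its rides. The \emph{time} $t_j$ is the cost paid on arrival at $v_j$, where tolls are paid on boarding. Thus $0<t_{j+1}-t_j\le2M$.

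\begin{lemma}\label{lem:network}
We have $d\in\D(G)$ and $|g|/M\le d(1,g)\le2|g|$. If a route from $p$ to $q$ costs at most $d(p,q)+1$, then for $i\le j$,
\begin{equation}\label{eq:rough}
|d(v_i,v_j)-(t_j-t_i)|\le M+1.
\end{equation}
\end{lemma}

\begin{proof}
Symmetry, left invariance, the triangle inequality and the comparison with $|g|$ follow from the definitions. The part of the route from $v_i$ to $v_j$ needs at most one additional toll, so $d(v_i,v_j)\le t_j-t_i+M$. Similarly,
\[t_N-1\le d(p,q)\le t_i+d(v_i,v_j)+(t_N-t_j+M).\]
This proves \eqref{eq:rough}. Since the gaps between the times are bounded, $d$ is roughly geodesic.
\end{proof}

Lower bounds for $d$ will come from the following notion. A function $\psi:G\to\R$ is \emph{tame} on a move from $p$ to $q$ if $|\psi(q)-\psi(p)|$ is at most the cost of the move minus $\frac12$.

\section{Elements with the dead end property}\label{sec:deadend}

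In this section $G$ has a frame, and $S$ is as in (F1). Let $x=x_i$ and $z=z_j$ be numbered letters. By (F4), each $h\in C_x\cap C_z$ has the form $x^sz^t\theta^rf$ with $f$ in a fixed finite set. So (F2) and (F3) give, uniformly in $h\in C_x\cap C_z$ and $p\in G$,
\begin{equation}\label{eq:flat}
\begin{aligned}
\varphi_a(h)=O(1),\qquad X_a(ph)-X_a(p)&=O(1)&&\text{for }a\ne x,z,\\
X_a(h)-X_a(1)&=\varphi_a(h)+O(1)&&\text{for }a=x,z.
\end{aligned}
\end{equation}

Now replace every letter by its $Q$-th power, divide all $\varphi_a$ and $X_a$ by $Q$, and keep $S$ and the groups $C_a$. Properties (F1)--(F3) and \eqref{eq:flat} persist. The defects of the $\varphi_a$, their values on $S$, the Lipschitz constants of the $X_a$, and all the error terms are divided by $Q$. We write $u\approx v$ for $|u-v|\le\frac1{100}$. Each use of $\approx$ below involves a fixed number of these small quantities with fixed coefficients. So we can, and do, fix one large $Q$ for which all of them are valid.

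Put $\rho=5(\varphi_{x_3}+\varphi_{z_1}+\varphi_{x_B}+\varphi_{z_B})$ and define
\begin{align*}
\alpha&=\rho+8(\varphi_{z_2}+\varphi_{z_3}+\varphi_{x_A}+\varphi_{z_A}),\\
\alpha'&=\rho+8(\varphi_{x_1}+\varphi_{x_2})+7(\varphi_{x_4}+\varphi_{z_4}+\varphi_{x_5}+\varphi_{z_5}),\\
\pi&=7\sum_{a\in\cL}\varphi_a.
\end{align*}
The \emph{mirror} exchanges the symbols $x\leftrightarrow z$ and $A\leftrightarrow B$. Let $\beta,\beta'$ be the mirrors of $\alpha,\alpha'$.

The \emph{$A$-steps} are the four elements
\[z_3^2x_A^{-1},\qquad x_A^2z_A^{-1},\qquad z_A^2x_A^{-1},\qquad z_A.\]
An \emph{$A$-cascade} is a finite sequence with $\gamma(0)=1$ and $\gamma(i+1)=\gamma(i)u_is_i$, where $u_i$ is an $A$-step and $s_i\in S\cup\{1\}$. Its clock is $\tau(i)=\alpha(\gamma(i))$, so that $\tau(i+1)-\tau(i)\approx8$. The $B$-steps and $B$-cascades are the mirrors of these, with clock given by $\beta$.

Let $\cN_2$ be the network consisting of the following highways, all with toll $1$:
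\begin{enumerate}
\item the lines of $x_1,x_2,x_3,z_1,z_2,z_3$, with rate $8$;
\item the lines of $x_iz_i$ for $1\le i\le5$, with rate $14$;
\item the lines of $x_3z_1$ and $x_1z_3$, with rate $10$;
\item all $A$-cascades and $B$-cascades.
\end{enumerate}
Let $d_2$ be its metric.

\begin{lemma}\label{lem:tame}
The functions $\alpha,\beta,\alpha',\beta'$ and $\nu=\frac8{15}(\alpha+\beta)$ are tame on every move of $\cN_2$.
\end{lemma}

\begin{proof}
The values on the generators of the lines and on the steps are as follows.
\[
\begin{array}{c|cccccc|cc}
&x_1&x_2&x_3&z_1&z_2&z_3&A\text{-step}&B\text{-step}\\\hline
\alpha&0&0&5&5&8&8&8&5\\
\beta&5&8&8&0&0&5&5&8\\
\alpha'&8&8&5&5&0&0&0&5\\
\beta'&5&0&0&8&8&5&5&0
\end{array}
\]
\[
\begin{array}{c|cccc|cc}
&x_1z_1&x_2z_2&x_3z_3&x_4z_4,\ x_5z_5&x_3z_1&x_1z_3\\\hline
\alpha&5&8&13&0&10&8\\
\beta&5&8&13&0&8&10\\
\alpha'&13&8&5&14&10&8\\
\beta'&13&8&5&14&8&10
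\end{array}
\]
Let $\psi$ be one of the five functions. Along an edge it changes by $\approx0$. Along a ride of $k$ steps on the line of $g$ it changes by $\approx\pm k\psi(g)$, and $\psi(g)$ is at most the rate of the line. Along a ride on an $A$-cascade, $\alpha$ changes by $\approx$ the change of the clock, and the same holds for $\beta$ on a $B$-cascade. In all other cases, one step of a cascade changes $\psi$ by at most $7+\frac1{100}$, which is less than the change of the clock. The toll provides the required margin.
\end{proof}

For positive integers $n,e$, define the \emph{block}
\[c(n,e)=(x_1z_1)^n(x_2z_2)^{n+e}(x_3z_3)^n.\]
Riding its three lines costs $42n+14e$, plus tolls. The next proposition is the dead end property. At an extra price of about $2e$, a continuation $y$ can be had for $\min\{\alpha(y),\beta(y)\}\le\frac{15}{16}\nu(y)$.

\begin{proposition}\label{prop:deadend}
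If $y\in G$ and $n\ge4^{|y|+1}$, then
\[d_2(1,c(n,e)y)\le42n+16e+\min\{\alpha(y),\beta(y)\}+7.\]
\end{proposition}

\begin{proof}
By the mirror symmetry it suffices to prove the bound with $\alpha(y)$. Let $L=2|y|+2$. Put $u_0=z_3$, and for $j\ge1$ put $u_j=x_A$ if $j$ is odd and $u_j=z_A$ if $j$ is even. Consecutive $u_j$ commute. By (F1) we can write $y=s_1\cdots s_L$, where $s_j\in S\cup\{1\}$ commutes with $u_j$. Then
\[(u_{j-1}^2u_j^{-1})^{2^{L-j}}s_j=u_{j-1}^{2^{L-j+1}}\,s_j\,u_j^{-2^{L-j}}.\]
The product of these elements for $j=1,\dots,L$, followed by $u_L=z_A$, telescopes to $z_3^{2^L}y$. So this element is the endpoint of an $A$-cascade, and is reached by one ride of cost $\approx8\cdot2^L+\alpha(y)+1$. Finally,
\[c(n,e)y=x_1^n\cdot x_2^{n+e}\cdot(x_3z_1)^n\cdot z_2^{n+e}\cdot z_3^{n-2^L}\cdot z_3^{2^L}y.\]
This is a route of at most six rides, and its cost is at most the stated bound.
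\end{proof}

We now string blocks together. Let $\sigma_k=x_4z_4$ for even $k$ and $\sigma_k=x_5z_5$ for odd $k$. Writing $\sigma_k=xz$, put $P_k=C_x\cap C_z$. Set $g_0=1$, and for $k\ge1$ define
\begin{equation}\label{eq:gk}
\begin{gathered}
m_k=|g_{k-1}|+k,\qquad r_k=\sigma_k^{m_k}g_{k-1},\qquad e_k=|r_k|+k,\\
c_k=c(n_k,e_k),\qquad g_k=c_kr_k.
\end{gathered}
\end{equation}
For now the $n_k$ are arbitrary positive integers. The next proposition says that a route to $g_k$ cannot avoid paying a definite amount for each block.

\begin{proposition}\label{prop:lower}
For all $k\ge0$ and $h\in P_{k+1}$,
\[d_2(h,g_k)\ge\pi(h^{-1}g_k)+\tfrac k4-1.\]
\end{proposition}

\begin{proof}
By \eqref{eq:flat} we have $\alpha'(h)\approx\pi(h)$. The case $k=0$ follows, since $\alpha'$ is tame. Let $k\ge1$ and assume the statement for $k-1$. We drop the index $k$ from $n,e,m,r,c,\sigma$, and write $\sigma=xz$ and $\sigma_{k+1}=x'z'$.

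We first place a coordinate on each piece of $c\sigma^m$. Let
\[q_{x_1}=1,\qquad q_{x_2}=x_1^n,\qquad q_{x_3}=x_1^nx_2^{n+e},\qquad q_x=q_z=c,\]
and let $q_{z_1},q_{z_2},q_{z_3}$ be the mirrors of the first three. For these eight letters $a$, put
\[\xi_a(p)=X_a(q_a^{-1}p)-X_a(q_a^{-1}).\]
By (F3), for a letter $b$ we have $\xi_a(pb^j)-\xi_a(p)\approx j$ if $b=a$ and $p\in q_aC_a$, and $\approx0$ otherwise. A ride on the line of $ab$, where $ab$ is $x_3z_1$, $x_1z_3$ or $xz$, is called \emph{placed} if it lies in $q_aC_a\cap q_bC_b$. Since $ab\in C_a\cap C_b$, membership in each of the two cosets is constant along a ride.

Fix a route from $h$ to $g_k$, and let $\Lambda$ be its cost. We distinguish three cases.

\textbf{Case 1}: there is a placed ride on the line of $x_3z_1$ or $x_1z_3$. By symmetry assume the former, and let $p$ be the endpoint of this ride. Since $q_{x_3}\in C_{z_1}$, we have $p=x_1^nx_2^{n+e}h'$ with $h'\in C_{x_3}\cap C_{z_1}$. The function $\alpha'-\alpha$ involves neither $\varphi_{x_3}$ nor $\varphi_{z_1}$. So \eqref{eq:flat} gives $\alpha'(p)-\alpha(p)\approx16n+8e$. Also $\alpha(c)\approx26n+8e$ and $\pi(c)\approx42n+14e$. Using $\alpha'$ before $p$ and $\alpha$ after $p$, we get
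\[\Lambda\ge\alpha'(p)-\alpha'(h)+\alpha(cr)-\alpha(p)\ge42n+16e-\pi(h)-|r|-\tfrac12.\]
On the other hand, $\pi(h^{-1}cr)\le42n+14e-\pi(h)+|r|+\frac12$. Hence
\[\Lambda-\pi(h^{-1}g_k)\ge2e-2|r|-1=2k-1,\]
which suffices.

From now on there is no such ride. For $\lambda\in\{7,14\}$, put
\[\psi_\lambda=7\sum_{i=1}^3(\xi_{x_i}+\xi_{z_i})+\lambda(\xi_x+\xi_z)+7\sum_{b\in\{x',z',x_A,z_A,x_B,z_B\}}\varphi_b.\]
We check tameness move by move.
\begin{itemize}
\item Along an edge, $\psi_\lambda$ changes by $\approx0$.
\item Along a ride of $j$ steps on a line of rate $8$, or a ride of $j$ steps on a line of rate $10$ that is not placed, it changes by at most $7j+\frac1{100}$.
\item Along a ride of $j$ steps on a line of rate $14$, it changes by at most $14j+\frac1{100}$. The only exception is a placed ride on the line of $\sigma$ when $\lambda=14$.
\item Along one step of a cascade it changes by $\approx\pm7$. For example, the step $z_3^2x_A^{-1}$ gives $14-7$ if it starts in $q_{z_3}C_{z_3}$, and $-7$ otherwise.
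\end{itemize}
So $\psi_7$ is tame on every move of our route, and $\psi_{14}$ is tame on every move except placed rides on the line of $\sigma$.

Next we compute values. By \eqref{eq:flat}, $\psi_\lambda(h)\approx\pi(h)$. Write $c=x_1^nx_2^{n+e}x_3^nz_1^nz_2^{n+e}z_3^n$. The prefix preceding the power of a letter $a$ lies in $q_aC_a$, so $\xi_a(c)\approx$ the exponent of $a$. Also $\xi_x(c)\approx0$ and $\xi_z(c)\approx0$. Using \eqref{eq:flat} again, for every $h'\in P_k$ we obtain
\begin{equation}\label{eq:values}
\psi_\lambda(ch')-\psi_\lambda(h)\approx\pi(h^{-1}ch')+\left(\tfrac\lambda7-1\right)\pi(h').
\end{equation}

\textbf{Case 2}: there is no placed ride on the line of $\sigma$. Apply \eqref{eq:values} with $\lambda=14$ and $h'=\sigma^m$. Since $g_k=c\sigma^mg_{k-1}$,
\[\Lambda\ge\psi_{14}(g_k)-\psi_{14}(h)\ge\pi(h^{-1}g_k)+14m-2|g_{k-1}|-1\ge\pi(h^{-1}g_k)+k.\]

\textbf{Case 3}: there is a placed ride on the line of $\sigma$. Its endpoint is $p=ch'$ with $h'\in P_k$. The part of the route before $p$ has at least one move. By tameness of $\psi_7$ and \eqref{eq:values}, this part costs at least $\pi(h^{-1}p)+\frac12-\frac1{100}$. Since $\sigma^{-m}h'\in P_k$, the induction hypothesis shows that the rest costs at least
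\[d_2(\sigma^{-m}h',g_{k-1})\ge\pi(p^{-1}g_k)+\tfrac{k-1}4-1.\]
Adding the two bounds and using $\pi(h^{-1}p)+\pi(p^{-1}g_k)\approx\pi(h^{-1}g_k)$ completes the induction.
\end{proof}

\section{Non-rigidity}\label{sec:nonrigid}

\subsection{Mapping class groups and products of two groups}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
By Proposition \ref{prop:frames}, Section \ref{sec:deadend} applies. Consider the left infinite word
\[\cdots\,c_3\,\sigma_3^{m_3}\,c_2\,\sigma_2^{m_2}\,c_1\,\sigma_1^{m_1}\]
in the five symbols $x_iz_i$. The \emph{express} is the path in $G$ that spells this word and ends at $1$, with rate $14$ and toll $7$. Let $\cN_1$ be $\cN_2$ together with the express, and let $d_1\le d_2$ be its metric. The network $\cN_1$ has a constant $M$ that does not depend on the numbers $n_k$. So in the recursion \eqref{eq:gk} we may choose
\[D_k=32e_k+32M+145,\qquad n_k=4^{M(D_k+3M+1)+1}.\]

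\textbf{Step 1}: $d_2-d_1$ is unbounded. Let $L_k$ be the number of symbols in the word for $g_k$. One ride on the express gives $d_1(1,g_k)\le14L_k+7$. The word consists of $4k$ \emph{runs}, that is, maximal powers of one symbol. As $\pi$ has defect at most $\frac1{100}$, we get $\pi(g_k)\ge14L_k-\frac{4k}{100}$. By Proposition \ref{prop:lower},
\[d_2(1,g_k)-d_1(1,g_k)\ge\tfrac k5-8.\]

\textbf{Step 2}: for every $y\in G$,
\begin{equation}\label{eq:discount}
\min\{\alpha(y),\beta(y)\}\le\tfrac{15}{16}\,d_1(1,y).
\end{equation}
Indeed, one step of the express changes $\nu$ by at most $\frac8{15}\cdot26+\frac1{100}<14$. Together with Lemma \ref{lem:tame}, this shows that $\nu$ is tame on all moves of $\cN_1$. Hence $\nu(y)\le d_1(1,y)$, and \eqref{eq:discount} follows.

\textbf{Step 3}: \emph{Consider an $\cN_1$-route whose cost exceeds the $d_1$-distance between its endpoints by at most $1$. Suppose that a ride on the express crosses the whole block $c_k$ forwards, finishing it at time $t$. Then the route ends before time $t+D_k$.}

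Suppose not. Let $p$ and $pc_k$ be the stops at the two ends of the block. There is a stop $pc_ky$ at a time $t+D$ with $D_k\le D\le D_k+2M$. By \eqref{eq:rough},
\[d_1(1,c_ky)\ge42n_k+14e_k+D-(M+1),\qquad d_1(1,y)\le D+M+1.\]
In particular $|y|\le M(D_k+3M+1)$, so Proposition \ref{prop:deadend} applies. With \eqref{eq:discount} it gives
\[d_1(1,c_ky)\le42n_k+16e_k+\tfrac{15}{16}(D+M+1)+7.\]
Comparing the two bounds, $D\le32e_k+32(M+1)+112<D_k$. This is a contradiction.

\textbf{Step 4}: for $g\ne1$,
\begin{equation}\label{eq:logclose}
d_2(1,g)\le d_1(1,g)+1+2\log_2d_1(1,g).
\end{equation}
Take an $\cN_1$-route from $1$ to $g$ of cost at most $d_1(1,g)+1$. Replace each ride on the express by rides on lines of rate $14$, one for each run that it meets. The result is an $\cN_2$-route. A ride that meets $j$ runs becomes more expensive by $j-7$. If it contains no whole block, then $j\le7$ and nothing is lost.

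Among the forward rides containing a whole block, if there are any, take the first. Let $c_k$ be its whole block of largest index. This ride meets at most $4k+4$ runs. By Step 3, all later rides together meet fewer than $D_k$ runs. So the total loss on forward rides is at most
\[4k+4+D_k\le2D_k\le\log_2n_k\le\log_2d_1(1,g).\]
The same argument for the reversed route bounds the loss on backward rides. This proves \eqref{eq:logclose}. Together with Step 1, it proves the theorem in these cases.
\end{proof}

\subsection{Products with $\Z$}

Let $G=\Gamma\times\langle\zeta\rangle$, where $\zeta$ has infinite order. Let $F=\langle a,b,c\rangle<\Gamma$ be as in Proposition \ref{prop:HO}. Take a finite symmetric generating set of $\Gamma$ containing $a,b,c$, and add $\zeta^{\pm1}$ to obtain $S$.

For $j\ge1$ put $u_j=ba^jc$ and $w_j=u_j^{j+2}$. The word $w_j$ has length $l_j=(j+2)^2$. For $g\in F$, let $f_j(g)$ be the number of occurrences of $u_j$ in the reduced word $g$, minus the number of occurrences of $u_j^{-1}$. These are the counting quasimorphisms of Brooks \cite{Brooks}. Two occurrences of $u_j^{\pm1}$ never overlap, so the defects are bounded independently of $j$. Let $f_0$ be the total exponent sum. Apply Proposition \ref{prop:HO} to $(f_j)_{j\ge0}:F\to\ell^\infty$. We obtain extensions $f_j:\Gamma\to\R$ whose defects, and whose values on the generators, are bounded independently of $j$.

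Define words $\Lambda_j$ in the symbols $1,a^{\pm1},b^{\pm1},c^{\pm1}$ as follows. Let $\Lambda_1$ be the single symbol $1$. If $w_j=s_1\cdots s_{l_j}$, let
\[\Lambda_{j+1}=\Lambda_j\,s_1\,\Lambda_j\,s_2\cdots s_{l_j}\,\Lambda_j\;w_j^{-1}.\]
Each $\Lambda_j$ represents the identity. Its length $T_j$ satisfies $T_{j+1}=(l_j+1)T_j+2l_j$, so
\begin{equation}\label{eq:TJ}
T_J\ge\tfrac14\big((J+1)!\big)^2.
\end{equation}
Since $\Lambda_j$ is a prefix of $\Lambda_{j+1}$, these words converge to an infinite word $\Lambda$. Let $p(i)\in F$ be the product of its first $i$ symbols. Write $w_j[\delta]$ for the prefix of $w_j$ of length $\delta$.

\begin{lemma}\label{lem:digits}
Let $R_J$ be the set of the numbers $0$, $1$ and $T_{j+1}-\delta(T_j+2)$, where $1\le j<J$ and $0\le\delta\le l_j$. For each $0\le i\le T_J$ there are integers $0\le\delta_j(i)\le l_j$ such that
\[p(i)=w_{J-1}[\delta_{J-1}(i)]\cdots w_1[\delta_1(i)],\qquad i-\sum_{j<J}\delta_j(i)(T_j+1)\in R_J.\]
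Moreover, $f_j(p(i))=\lfloor\delta_j(i)/(j+2)\rfloor$ for $1\le j<J$, and $0\le f_0(p(i))\le(J+2)^3$.
\end{lemma}

\begin{proof}
We use induction on $J$, the case $J=1$ being clear. Let $i\le T_{J+1}$. If $i=\delta(T_J+1)+i'$ with $0\le\delta\le l_J$ and $0\le i'\le T_J$, then $p(i)=w_J[\delta]p(i')$, and we apply the hypothesis to $i'$. Otherwise $i=T_{J+1}-\delta$ with $0\le\delta<l_J$. Then $p(i)=w_J[\delta]$, and we take $\delta_J(i)=\delta$ and all other digits zero.

The expression for $p(i)$ is a positive word. Each of its nonempty factors begins with $b$, and $b$ occurs in $u_j$ only as the first letter. So no occurrence of $u_j$ straddles two factors. The last assertions follow.
\end{proof}

Let $d_2$ be the metric of the network with the single highway $\gamma(i)=p(i)\zeta^i$, $i\ge0$, of rate $1$ and toll $1$.

\begin{proposition}\label{prop:excess}
The function $T\mapsto d_2(1,\zeta^T)-T$ is unbounded above on the positive integers.
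\end{proposition}

\begin{proof}
Suppose it is always less than an integer $K$. Below, implied constants may depend on $K$, but not on $j$, $J$ or $T$. Let $J$ be large and $1\le T\le T_J/2$. Take a route from $1$ to $\zeta^T$ of cost less than $T+K$.

The cost of each move exceeds its increase of the exponent of $\zeta$ by at least $1$, and by $2n+1$ for a backward ride of $n$ steps. So there are fewer than $K$ moves, and the backward rides have fewer than $K$ steps in total. Each forward ride reads a subword of $\Lambda$ of length less than $T+K\le T_J$.

The word $\Lambda$ consists of copies of $\Lambda_J$ separated by words $w_J^{-1}w_{J+1}^{-1}\cdots w_{J'}^{-1}s$, where $J'\ge J-1$ and $s$ is a letter. Thus each forward ride splits into at most two subwords of $\Lambda_J$, at most one letter, and at most one subword of some $w_J^{-1}\cdots w_{J'}^{-1}$. Call subwords of the last kind \emph{returns}. On a return, $f_j$ vanishes for $1\le j<J$, and $f_0$ is minus the length.

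Projecting to $\Gamma$, we have written the identity as a product of $O(1)$ generators, at most $K$ returns, and at most $2K$ elements $p(i)^{-1}p(i')$ with $0\le i\le i'\le T_J$. Apply $f_0$ to this product. By Lemma \ref{lem:digits}, the returns have total length $O(J^3)$. Next apply $f_j$ for $1\le j<J$. Summing over the pairs $(i,i')$, we find that
\[\Delta_j=\sum\big(\delta_j(i')-\delta_j(i)\big)\quad\text{satisfies}\quad|\Delta_j|\le C(j+2),\]
where $C\ge1$ is independent of $j$, $J$ and $T$. Now compare exponents of $\zeta$. By Lemma \ref{lem:digits},
\[T=\sum_{j<J}\Delta_j(T_j+1)+r+O(J^3),\]
where $r$ is a sum of at most $4K$ elements of $\pm R_J$. Since $R_J$ has $O(J^3)$ elements, the right side takes at most $(3C)^J(J+1)!\,J^{O(1)}$ integer values. By \eqref{eq:TJ}, this is less than $\lfloor T_J/2\rfloor$ for large $J$. But $T$ was an arbitrary integer in $[1,T_J/2]$, a contradiction.
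\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Add to the network the line of $\zeta$, with rate $1$ and toll $1$, and let $d_1\le d_2$ be the new metric. Then $d_1(1,\zeta^T)\le T+1$, so $d_2-d_1$ is unbounded by Proposition \ref{prop:excess}.

Fix $j$. Since $\Lambda_j$ represents the identity, $d_2(1,\zeta^{T_j})\le T_j+1$. Hence $d_2(1,\zeta^m)\le(1+1/T_j)|m|+2T_j$ for all $m\in\Z$. Given a route from $1$ to $g$ in the larger network, delete its rides on the line of $\zeta$. Since $\zeta$ is central, what remains is a route from $1$ to some $g\zeta^{-m}$, and the cost has dropped by at least $|m|$. Therefore
\[d_2(1,g)\le(1+1/T_j)\,d_1(1,g)+2T_j.\]
As $j$ is arbitrary, $d_2/d_1\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:products}]
Hyperbolic groups and free abelian groups are rigid \cite{Furman,Burago,Fujiwara}. In every other case, one factor is non-elementary and a second factor is non-elementary or infinite cyclic. The product $G$ of these two is not rigid, by Theorem \ref{thm:main}. Let $H$ be the product of the remaining factors. Adding a word metric of $H$ to both $d_1$ and $d_2$ gives two metrics in $\D(G\times H)$ with the same marked length spectrum and unbounded difference.
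\end{proof}

\section{Rigidity up to a small error}\label{sec:weak}

Let $G$ be finitely generated, and let it act acylindrically and non-elementarily on a $\delta$-hyperbolic graph with base vertex $o$. For a mapping class group we take the curve graph, with $o$ a curve of the marking $\mu$. Fix independent loxodromic elements $f_1,f_2$. We write $d_X$ for the metric of the graph and $(\cdot\,|\,\cdot)$ for the Gromov product based at $o$. The first lemma is a form of the divergence estimates of \cite{Behrstock,DR,Sisto}.

\begin{lemma}\label{lem:diverge}
For each $B$ there are an integer $L$ and a nondecreasing function $\kappa$ with the following property. If $f\in\{f_1,f_2\}$ and a geodesic $[po,qo]$ passes within $B$ of both $wo$ and $wf^Lo$, then $|p^{-1}w|\le\kappa(|p^{-1}q|)$. For a mapping class group, $\kappa$ can be taken affine.
\end{lemma}

\begin{proof}
We may assume $p=1$. There are finitely many $q$ of given length. After enlarging $B$ we may fix one geodesic $[o,qo]$ for each of them. For $L$ large, acylindricity shows that only finitely many $w$ send $o$ and $f^Lo$ within $B$ of two given vertices. This proves the first statement.

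Now let $G=\Mod(\Sigma)$. The lengths of $w$ and $wf^L$ differ by a bounded amount. Exchanging their roles if necessary, assume that $[o,qo]$ passes $wo$ first. For $L$ large, the geodesics $[o,wo]$ and $[wf^Lo,qo]$ are more than $2$ apart. So for each proper subsurface $W$, all vertices of one of them meet $W$. By (M1), either $d_W(\mu,w\mu)$ or $d_W(wf^L\mu,q\mu)$ is uniformly bounded. By (M3), so is $d_W(w\mu,wf^L\mu)$. In both cases
\[d_W(\mu,w\mu)\le d_W(\mu,q\mu)+O(1).\]
This inequality also holds for $W=\Sigma$. Now (M2) gives $|w|\le C|q|+C$.
\end{proof}

The next lemma is a version of the extension lemma of \cite{Yang}.

\begin{lemma}\label{lem:align}
There are $B_0$ and $N_0$ with the following property. For $g\in G$ and $N\ge N_0$, one can choose $f,f'\in\{f_1,f_2\}$ so that $h=f^Ngf'^N$ satisfies: for each $m\ge1$, a geodesic $[o,h^mo]$ passes within $B_0$ of the points $h^kf^to$, where $0\le k<m$ and $0\le t\le N$, in lexicographic order.
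\end{lemma}

\begin{proof}
The Gromov products between points on two different ones of the four rays $\{f_i^{\pm t}o\}_{t\ge0}$ are bounded by some $C_0$. Put $C_1=C_0+\delta$. By hyperbolicity we can choose $f'$ with $(g^{-1}o\,|\,f'^No)\le C_1$, and then $f$ with $(f^{-N}o\,|\,gf'^No)\le C_1$. Thus
\[d_X(o,ho)\ge d_X(o,f^No)+d_X(o,go)+d_X(o,f'^No)-4C_1.\]
So $[o,ho]$ begins along the ray of $f$ up to $f^No$, and $[o,h^{-1}o]$ begins along the ray of $f'^{-1}$ up to $f'^{-N}o$, with bounded errors. For large $N$ it follows that $(h^{-1}o\,|\,ho)\le C_0+2\delta$, while $d_X(o,ho)$ is large. The local-to-global principle shows that $[o,h^mo]$ passes near the points $h^ko$ in order, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:perturb}
Let $d\in\D(G)$. There is a function $E(r)=o(r)$ such that for every $g\in G$ there are $u,v\in G$ with
\[|u|+|v|\le E(|g|),\qquad\ell_d(ugv)\ge d(1,g)-E(|g|).\]
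For a mapping class group one can take $E(r)=C\log(2+r)$.
\end{proposition}

\begin{proof}
Write $\|g\|=d(1,g)$, which we may assume is large. The letter $C$ denotes constants that depend only on $d$ and the action. Let $L'$ be a large constant and let $N=(J+2)L'$, where $J$ is chosen below. Take $h=f^Ngf'^N$ from Lemma \ref{lem:align}, so that $\big|\|h\|-\|g\|\big|\le CN$.

Fix a large $m$, and let $(v_t)$ be a rough geodesic for $d$ from $1$ to $h^m$. For $p\in G$, let $\Pi(p)$ be the distance from $o$ to a nearest point projection of $po$ on $[o,h^mo]$. This function is coarsely Lipschitz. For $0\le k<m$ and $1\le j\le J+1$, let $t_{k,j}$ be the first integer time with $\Pi(v_t)\ge\Pi(h^kf^{jL'})$. At that time equality holds up to a bounded error. If $L'$ is large, the $t_{k,j}$ increase in lexicographic order. So the numbers $\lambda_{k,j}=t_{k,j+1}-t_{k,j}$, $1\le j\le J$, satisfy
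\begin{equation}\label{eq:total}
\sum_{k,j}\lambda_{k,j}\le m\|h\|+C.
\end{equation}

By hyperbolicity, the geodesic from $v_{t_{k,j}}o$ to $v_{t_{k,j+1}}o$ passes within a constant $B$ of the points $h^kf^so$ for $jL'+C\le s\le(j+1)L'-C$. Here $B$ and $C$ do not depend on $L'$. So for $L'$ large, Lemma \ref{lem:diverge} gives
\begin{equation}\label{eq:near}
d(v_{t_{k,j}},h^k)\le\kappa(\lambda_{k,j})+CN.
\end{equation}
We have absorbed the quasi-isometry constants into $\kappa$, which remains affine for a mapping class group.

For each $k$ we shall select an index $j(k)$. Put $t_k=t_{k,j(k)}$ and $r_k=d(v_{t_k},h^k)$. The triangle inequality gives $t_{k+1}-t_k\ge\|h\|-r_k-r_{k+1}-C$. Hence
\begin{equation}\label{eq:sum}
\|h^m\|+C\ge\sum_{k=0}^{m-2}\max\{0,\ \|h\|-r_k-r_{k+1}-C\}.
\end{equation}

\textbf{Case 1}: the general case. Given $0<\varepsilon<\frac14$, let $J=\lceil\varepsilon\|g\|\rceil$, and let $j(k)$ minimize $\lambda_{k,j}$. By \eqref{eq:total}, the average of the $\lambda_{k,j(k)}$ is at most $C/\varepsilon$. So $\lambda_{k,j(k)}\le C/\varepsilon^2$ for all but $\varepsilon m$ values of $k$. Divide \eqref{eq:sum} by $m$, use \eqref{eq:near}, and let $m\to\infty$. We get
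\[\ell_d(h)\ge(1-2\varepsilon)\big(\|h\|-2\kappa(C/\varepsilon^2)-CN\big).\]
Thus $N\le C\varepsilon\|g\|$ and $\ell_d(h)\ge(1-C\varepsilon)\|g\|$, once $\|g\|$ is large in terms of $\varepsilon$. This gives $E(r)=o(r)$.

\textbf{Case 2}: $\kappa$ is affine. Let $J=2a+1$ and $j(k)=a+1$. For fixed $k$, put $\Sigma_b=\sum_{j=b}^{J+1-b}\lambda_{k,j}$. For $1\le b\le a$, inequality \eqref{eq:near} gives
\[\Sigma_{b+1}\le t_{k,J+1-b}-t_{k,b}\le C(\lambda_{k,b}+\lambda_{k,J+1-b}+N)=C(\Sigma_b-\Sigma_{b+1}+N).\]
So $\Sigma_{b+1}\le\eta(\Sigma_b+N)$, where $\eta=C/(C+1)<1$. Iterating,
\[\lambda_{k,a+1}=\Sigma_{a+1}\le\eta^a\Sigma_1+CN.\]
Take the least $a$ with $\eta^a\|g\|\le1$, so that $N\le C\log\|g\|$. By \eqref{eq:total} and \eqref{eq:near}, the average of the $r_k$ is at most $CN$. Now \eqref{eq:sum} gives $\ell_d(h)\ge\|g\|-CN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
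Apply Proposition \ref{prop:perturb} to $d_1$. For each $g\in G$,
\[d_1(1,g)-E(|g|)\le\ell_{d_1}(ugv)=\ell_{d_2}(ugv)\le d_2(1,ugv)\le d_2(1,g)+CE(|g|).\]
Exchanging $d_1$ and $d_2$ gives the opposite estimate.
\end{proof}

Combining Theorems \ref{thm:main} and \ref{thm:weak} gives the following.

\begin{corollary}
Let $\Sigma$ have genus at least $3$ or at least $7$ punctures. Two metrics in $\D(\Mod(\Sigma))$ have the same marked length spectrum if and only if they differ by at most a logarithmic error. This error cannot be replaced by a constant.
\end{corollary}

\begin{thebibliography}{BBF16}

\bibitem[AM04]{AM} H. Abels and G. Margulis, Coarsely geodesic metrics on reductive groups, in \emph{Modern dynamical systems and applications}, Cambridge Univ. Press, 2004, 163--183.

\bibitem[Beh06]{Behrstock} J. Behrstock, Asymptotic geometry of the mapping class group and Teichm\"uller space, \emph{Geom. Topol.} 10 (2006), 1523--1578.

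\bibitem[BHS19]{BHS} J. Behrstock, M. Hagen and A. Sisto, Hierarchically hyperbolic spaces II: Combination theorems and the distance formula, \emph{Pacific J. Math.} 299 (2019), 257--338.

\bibitem[BBF15]{BBF1} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ. Math. IH\'ES} 122 (2015), 1--64.

\bibitem[BBF16]{BBF2} M. Bestvina, K. Bromberg and K. Fujiwara, Stable commutator length on mapping class groups, \emph{Ann. Inst. Fourier} 66 (2016), 871--898. Numbering as in arXiv:1306.2394.

\bibitem[BF02]{BF} M. Bestvina and K. Fujiwara, Bounded cohomology of subgroups of mapping class groups, \emph{Geom. Topol.} 6 (2002), 69--89.

\bibitem[Bow08]{Bowditch} B. Bowditch, Tight geodesics in the curve complex, \emph{Invent. Math.} 171 (2008), 281--300.

\bibitem[Bre14]{Breuillard} E. Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, \emph{Groups Geom. Dyn.} 8 (2014), 669--732.

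\bibitem[Bro81]{Brooks} R. Brooks, Some remarks on bounded cohomology, in \emph{Riemann surfaces and related topics}, Ann. of Math. Stud. 97, 1981, 53--63.

\bibitem[Bur92]{Burago} D. Burago, Periodic metrics, \emph{Adv. Soviet Math.} 9 (1992), 205--210.

\bibitem[BK85]{BK85} K. Burns and A. Katok, Manifolds with nonpositive curvature, \emph{Ergodic Theory Dynam. Systems} 5 (1985), 307--317.

\bibitem[Cho24]{Choi} I. Choi, Counting pseudo-Anosovs as weakly contracting isometries, arXiv:2408.00603.

\bibitem[Cro90]{Croke} C. Croke, Rigidity for surfaces of nonpositive curvature, \emph{Comment. Math. Helv.} 65 (1990), 150--169.

\bibitem[DGO17]{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017), no. 1156.

\bibitem[DY26]{DY} L. Ding and W. Yang, Growth gaps and exponential genericity in acylindrically hyperbolic groups, arXiv:2607.25578.

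\bibitem[DR09]{DR} M. Duchin and K. Rafi, Divergence of geodesics in Teichm\"uller space and the mapping class group, \emph{Geom. Funct. Anal.} 19 (2009), 722--742.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Fuj15]{Fujiwara} K. Fujiwara, Asymptotically isometric metrics on relatively hyperbolic groups and marked length spectrum, \emph{J. Topol. Anal.} 7 (2015), 345--359.

\bibitem[Fur02]{Furman} A. Furman, Coarse-geometric perspective on negatively curved manifolds and groups, in \emph{Rigidity in dynamics and geometry}, Springer, 2002, 149--166.

\bibitem[HO13]{HO} M. Hull and D. Osin, Induced quasicocycles on groups with hyperbolically embedded subgroups, \emph{Algebr. Geom. Topol.} 13 (2013), 2635--2665.

\bibitem[Kra99]{Krat} S. Krat, Asymptotic properties of the Heisenberg group, \emph{Zap. Nauchn. Sem. POMI} 261 (1999), 125--154.

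\bibitem[MM99]{MM1} H. Masur and Y. Minsky, Geometry of the complex of curves I: Hyperbolicity, \emph{Invent. Math.} 138 (1999), 103--149.

\bibitem[MM00]{MM2} H. Masur and Y. Minsky, Geometry of the complex of curves II: Hierarchical structure, \emph{Geom. Funct. Anal.} 10 (2000), 902--974.

\bibitem[NW22]{NW} T. Nguyen and S. Wang, Marked length spectrum rigidity for relatively hyperbolic groups, arXiv:2207.05296.

\bibitem[Obe06]{Ober} Geometric group theory, hyperbolic dynamics and symplectic geometry, problem session, \emph{Oberwolfach Rep.} 3 (2006), 1991--2057.

\bibitem[Osi16]{Osin} D. Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

\bibitem[Ota90]{Otal} J.-P. Otal, Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative, \emph{Ann. of Math.} 131 (1990), 151--162.

\bibitem[RV18]{RV} K. Rafi and Y. Verberne, Geodesics in the mapping class group, arXiv:1810.12489.

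\bibitem[Sis16]{Sisto} A. Sisto, Quasi-convexity of hyperbolically embedded subgroups, \emph{Math. Z.} 283 (2016), 649--658.

\bibitem[WXY24]{WXY} R. Wan, X. Xu and W. Yang, Marked length spectrum rigidity in groups with contracting elements, arXiv:2402.10165.

\bibitem[Yan19]{Yang} W. Yang, Statistically convex-cocompact actions of groups with contracting elements, \emph{Int. Math. Res. Not.} (2019), 7259--7323.

\end{thebibliography}

\end{document}
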